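\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\title[Conjugacy of free parts]{Conjugacy of Free Parts of Multidimensional Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Hochman, Salo proved that every topological conjugacy between the aperiodic parts of two infinite irreducible $\Z$-shifts of finite type (SFTs) extends to a conjugacy of the SFTs. He left open to what extent this holds in higher dimensions. We prove that it holds for strongly irreducible SFTs in every dimension and for block gluing SFTs in dimension two, and that it fails for topologically mixing SFTs in every dimension $d\ge2$. The first result is valid over all infinite torsion-free virtually polycyclic groups. It fails, already for full shifts, over countably infinite groups that have torsion or contain a nonabelian free group.
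\end{abstract}

\maketitle

\section{Introduction}

For a subshift $X$, let $X'$ denote its \emph{free part}, the set of points with trivial stabilizer. Over $\Z$ this is $X$ with its periodic points removed. The free parts of two mixing $\Z$-shifts of finite type (SFTs) of equal entropy are Borel isomorphic. This is due to Hochman \cite{H} up to universally null sets, and to Boyle, Buzzi and G\'omez \cite{BBG} in full. Hochman \cite[Problem 1.9]{H} asked whether they are also topologically conjugate. The following theorem gives a negative answer.

\begin{theorem}\label{salo}
(V. Salo \cite{Sa}) Let $X$ and $Y$ be infinite irreducible $\Z$-SFTs. Then every conjugacy $X'\to Y'$ extends uniquely to a conjugacy $X\to Y$.
\end{theorem}

The difficulty is that $X'$ is not compact, so a continuous shift-commuting map on $X'$ need not have a bounded coding window. Salo's proof considers the closure of the graph of the conjugacy. It shows that the fiber over a periodic point is finite, and then compares what happens at the two ends of a long periodic block. The terms used here are defined in Section \ref{sec:prelim}.

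Among the open problems in \cite[Section 6]{Sa} is that of determining to what extent Theorem \ref{salo} holds in higher dimensions. Neither step of the proof carries over directly. For $d\ge2$, the points of a $\Z^d$-SFT with a given period may form an uncountable set, so the finiteness argument is lost. Also, a periodic region may have a connected boundary instead of two independent ends. Local rules can carry information all the way around such a boundary, and we will see that this produces counterexamples.

Here we show that the answer depends on the kind of mixing assumed. Our main results, Theorem \ref{main-SI} (strongly irreducible SFTs) and Theorem \ref{main-BG} (block gluing $\Z^2$-SFTs), say that a continuous shift-commuting map from the free part of such an SFT to the free part of an arbitrary subshift extends to a sliding block code if and only if it is proper. For conjugacies over $\Z^d$, our results are as follows.

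\begin{theorem}\label{summary}
Let $d\ge 2$.
\begin{enumerate}
\item If $X$ and $Y$ are strongly irreducible $\Z^d$-SFTs with more than one point, then every conjugacy $X'\to Y'$ extends uniquely to a conjugacy $X\to Y$.
\item For $d=2$, the same holds with block gluing in place of strong irreducibility.
\item There are topologically mixing $\Z^d$-SFTs $X$ and $Y$ that are not conjugate, although $X'$ and $Y'$ are.
\end{enumerate}
\end{theorem}

The three mixing conditions in this theorem coincide for $\Z$-SFTs. Part (1) implies that the analogue of Hochman's question has a negative answer in every dimension (Example \ref{hochman}). Parts (1) and (2) remain true if one removes only the points with finite orbit (Remark \ref{other-removal}). We do not know whether block gluing suffices when $d\ge3$.

We take from \cite{Sa} the idea of studying the closure of the graph. In place of finiteness of the fibers we use a form of determinism: two points of the same fiber that agree on a lexicographic half-space must agree at the next site. This also works over poly-$\Z$ groups. As a result we can determine exactly for which infinite subgroups of $\mathrm{GL}_n(\Z)$ the extension property holds (Corollary \ref{linear}).

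Section \ref{sec:prelim} fixes terminology. In Section \ref{sec:SI} we prove the determinism property and the extension theorem for strongly irreducible SFTs. Section \ref{sec:BG} treats block gluing SFTs in the plane. Section \ref{sec:sharp} contains the counterexamples, first for mixing SFTs and then for other groups.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{CC} for symbolic dynamics over groups and to \cite{Se} for polycyclic groups.

Let $G$ be a countably infinite group with identity $e$, and let $A$ be a finite alphabet. The group acts on $A^G$ by $(gx)_h=x_{g^{-1}h}$. Thus $g$ fixes $x$ if and only if $x_{gh}=x_h$ for all $h$. A \emph{subshift} is a closed invariant subset $X$ of $A^G$. It is an \emph{SFT} if there are a finite set $E\subset G$, called a \emph{window}, and a set $\mathcal P\subseteq A^E$ such that
\[
X=\{x\in A^G: (g^{-1}x)|_E\in\mathcal P\text{ for all }g\in G\}.
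\]
A point is \emph{free} if its stabilizer is trivial, and $X'$ is the set of free points of $X$ with the subspace topology.

A \emph{code} is a continuous equivariant map between invariant subsets of subshifts. A code whose domain is a subshift is a sliding block code. A \emph{conjugacy} is a code that is a homeomorphism. A code $\phi:X'\to Y'$ is \emph{proper} if the preimage of every compact subset of $Y'$ is compact. Every conjugacy $X'\to Y'$ is proper.

A subshift $X$ is \emph{strongly irreducible} if there is a finite set $S\ni e$ such that, whenever $U,V\subseteq G$ satisfy $US\cap V=\emptyset$ and $x,\bar x\in X$, some point of $X$ agrees with $x$ on $U$ and with $\bar x$ on $V$. A $\Z^d$-subshift is \emph{block gluing} with gap $c\ge1$ \cite{BPS} if this conclusion holds whenever $U$ and $V$ are axis-parallel boxes at $\ell^\infty$-distance greater than $c$. By compactness, the boxes may be infinite. A subshift is \emph{topologically mixing} if for any two nonempty open subsets $O_1,O_2$, we have $gO_1\cap O_2\neq\emptyset$ for all but finitely many $g$.

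The group $G$ is \emph{poly-$\Z$} if there are subgroups $G=G_0\supset G_1\supset\dots\supset G_k=\{e\}$ and surjective homomorphisms $\chi_i:G_i\to\Z$ with kernel $G_{i+1}$. Such a group is torsion-free and residually finite, and all its subgroups are finitely generated. Every virtually polycyclic group has a poly-$\Z$ subgroup of finite index \cite[Chapter 1]{Se}. Given the $\chi_i$, put
\[
N=\bigcup_{0\le i<k}\{g\in G_i:\chi_i(g)<0\}.
\]
Then $NN\subseteq N$ and $G=N\sqcup\{e\}\sqcup N^{-1}$. Setting $h\prec g$ when $g^{-1}h\in N$ therefore defines a total order on $G$ that is invariant under left multiplication. We call it a \emph{lexicographic order}.

Gao, Jackson and Seward \cite{GJS} proved that for every countably infinite group $\Lambda$, some point of $\{0,1\}^\Lambda$ has an orbit closure consisting of free points. We need the following consequence.

\begin{lemma}\label{free-point}
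Let $X$ be a subshift with more than one point. Suppose that $G$ is poly-$\Z$ and $X$ is strongly irreducible, or that $G=\Z^2$ and $X$ is block gluing. Then there is a point $z\in X$ whose orbit closure $Z$ is contained in $X'$.
\end{lemma}

\begin{proof}
At least two symbols occur in $X$; call them $0$ and $1$. In the first case let $\Lambda$ be a subgroup of finite index with $\Lambda\cap S=\{e\}$. In the second let $\Lambda=(c+1)\Z^2$. Let $\omega\in\{0,1\}^\Lambda$ be given by \cite{GJS}. There is $z\in X$ with $z|_\Lambda=\omega$. In the first case, glue in the sites of $\Lambda$ one at a time and pass to a limit. In the second, glue sites into rows and rows into rectangles, and pass to a limit.

Let $\bar z=\lim g_iz$. Passing to a subsequence, we may write $g_i=t\lambda_i$ with $t$ fixed and $\lambda_i\in\Lambda$. Then $(t^{-1}\bar z)|_\Lambda=\lim\lambda_i\omega$, so the stabilizer of $t^{-1}\bar z$ meets $\Lambda$ trivially. This stabilizer is therefore finite, and it is trivial because $G$ is torsion-free. Hence $\bar z$ is free.
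\end{proof}

\section{An extension theorem for strongly irreducible SFTs}\label{sec:SI}

The main result of this section, Theorem \ref{main-SI}, rests on two lemmas. In both, $G$ is a poly-$\Z$ group with a fixed lexicographic order. The proof of the first uses the connectivity argument familiar from the Bieri--Neumann--Strebel invariant \cite{BNS}.

\begin{lemma}\label{nonfree}
Suppose that neither of $y,\bar y\in A^G$ is free. Then the set $\{h\in G:y_h\ne\bar y_h\}$ has no least element. In particular, it is empty or infinite.
\end{lemma}

\begin{proof}
After a translation, it suffices to show that if $y$ and $\bar y$ agree on $N$, then $y_e=\bar y_e$. Let $g\ne e$ fix $y$ and let $\bar g\neq e$ fix $\bar y$. Replacing them by their inverses if necessary, we may assume $g,\bar g\in N$. Let $i$ be the largest index with $g,\bar g\in G_i$, and write $\chi=\chi_i$. At least one of $\chi(g),\chi(\bar g)$ is negative, and by symmetry we may assume $\chi(g)<0$. Let $H=\langle g,\bar g\rangle$.

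We claim that there is $T$ such that $y$ is constant on $\{h\in H:\chi(h)=t\}$ for every $t<-T$. Take a finite symmetric generating set of $H\cap\ker\chi$, and write each of its elements as a word in $g^{\pm1},\bar g^{\pm1}$. Let $T\ge0$ bound $|\chi|$ on all suffixes of these words. Let $s_m\cdots s_1$ be one of the words, and let $h\in H$ have $\chi(h)<-T$. All the elements $s_j\cdots s_1h$, $0\le j\le m$, lie in $N$, where $y$ and $\bar y$ agree. Left multiplication by $g^{\pm1}$ preserves the value of $y$, and left multiplication by $\bar g^{\pm1}$ preserves that of $\bar y$. Hence $y_{s_m\cdots s_1h}=y_h$. Since $\chi(s_m\cdots s_1h)=\chi(h)$, we can iterate, and the claim follows.

Choose $M\geq1$ with $M\chi(g)<-T$. The elements $\bar g$, $g^M$ and $\bar gg^M$ lie in $N$, and $\chi(g^M\bar g)=\chi(\bar gg^M)<-T$. Therefore
\[
\bar y_e=\bar y_{\bar g}=y_{\bar g}=y_{g^M\bar g}=y_{\bar gg^M}=\bar y_{\bar gg^M}=\bar y_{g^M}=y_{g^M}=y_e.\qedhere
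\]
\end{proof}

\begin{lemma}\label{graph}
Let $X,Y$ be subshifts over $G$, let $\phi:X'\to Y'$ be a proper code, and let $\Gamma$ be the closure in $X\times Y$ of the graph of $\phi$.
\begin{enumerate}
\item Let $(x,y)\in\Gamma$. If $x$ is free, then $y=\phi(x)$. If $x$ is not free, then $y$ is not free.
\item For every compact $K\subseteq X'$ there is a finite set $U\subset G$ such that if $x\in K$, $(\bar x,\bar y)\in\Gamma$ and $\bar x|_U=x|_U$, then $\bar y_e=\phi(x)_e$.
\item There is a finite set $W\ni e$ with the following property. If $(x,y),(\bar x,\bar y)\in\Gamma$ and $\{h:y_h\ne\bar y_h\}$ has a least element $g$, then $x$ and $\bar x$ differ somewhere on $gW$.
\item Suppose that $X'$ is dense in $X$, and that $q_e=\bar q_e$ whenever $(p,q),(p,\bar q)\in\Gamma$. Then $\phi$ extends uniquely to a code $X\to Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Gamma$ is compact and invariant.

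(1) The first assertion is continuity of $\phi$. For the second, suppose that $(x_i,\phi(x_i))\to(x,y)$ with $y$ free. The set $\{y\}\cup\{\phi(x_i):i\ge1\}$ is a compact subset of $Y'$. By properness the $x_i$ lie in a compact subset of $X'$, so $x$ is free.

(2) Otherwise, a limit of counterexamples gives $x\in K$ and $(x,\bar y)\in\Gamma$ with $\bar y_e\neq\phi(x)_e$, contrary to (1).

(3) Suppose that no such $W$ exists. Take counterexamples for a sequence of finite sets increasing to $G$, translate them so that $g=e$, and pass to a limit. We obtain $(x,y),(x,\bar y)\in\Gamma$ such that $y$ and $\bar y$ agree on $N$ and differ at $e$. By (1), $x$ is not free, and so neither $y$ nor $\bar y$ is free. This contradicts Lemma \ref{nonfree}.

(4) By density, $\Gamma$ projects onto $X$. By invariance and the hypothesis, each fiber of this projection is a single point. Hence $\Gamma$ is the graph of an equivariant map, which is continuous because $\Gamma$ is compact. Uniqueness follows from density.
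\end{proof}

\begin{theorem}\label{main-SI}
Let $G$ be an infinite torsion-free virtually polycyclic group, for instance $\Z^d$. Let $X$ be a strongly irreducible SFT over $G$ with more than one point, and let $Y$ be any subshift over $G$. Then $X'$ is dense in $X$, and a code $\phi:X'\to Y'$ extends to a code $X\to Y$ if and only if it is proper.
\end{theorem}

\begin{proof}
\noindent{\bf (Necessity):} An extension maps non-free points to non-free points, by equivariance. So the preimage under $\phi$ of a compact subset of $Y'$ equals its preimage under the extension, which is compact.

\medskip
\noindent{\bf (Sufficiency and density):} We first reduce to poly-$\Z$ groups. Let $H$ be a poly-$\Z$ subgroup of finite index, and write $G=\bigsqcup_{t\in T}Ht$. Recording $(x_{ht})_{t\in T}$ at the site $h\in H$ turns $X$ into a strongly irreducible SFT over $H$ and $Y$ into a subshift over $H$. Since $G$ is torsion-free, a point is free for $G$ if and only if it is free for $H$. If $X'$ is dense, then any continuous extension of $\phi$ is $G$-equivariant. So we may assume that $G$ is poly-$\Z$, and we fix a lexicographic order.

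Let $z$ and $Z$ be as in Lemma \ref{free-point}, and let $X_z$ be the set of points of $X$ that agree with $z$ outside a finite set. By strong irreducibility, $X_z$ is dense in $X$. Also $X_z\subseteq X'$. Indeed, if $g\ne e$ fixed $x\in X_z$, then $x=\lim_k g^kx=\lim_k g^kz\in Z$, a contradiction. In particular $X'$ is dense.

Now let $\phi$ be proper, and let $\Gamma$ and $W$ be as in Lemma \ref{graph}. By Lemma \ref{graph}(2) with $K=Z$,
\begin{equation}\label{asymptotic}
\phi(x)\text{ agrees with }\phi(z)\text{ outside a finite set, for every }x\in X_z.
\end{equation}
Let $m$ be the least element of the finite set $SW^{-1}$, choose $u\succ e$, and put $g=um^{-1}$ and $F=gS$. The least element of $FW^{-1}$ is $u$, so
\begin{equation}\label{away}
hW\cap F=\emptyset\qquad\text{for all }h\preceq e.
\end{equation}

We claim that if $x,\bar x\in X_z$ agree outside $F$, then $\phi(x)_e=\phi(\bar x)_e$. By \eqref{asymptotic}, the two images differ on a finite set. If this set contained $e$, it would have a least element $h\preceq e$. By \eqref{away}, $x$ and $\bar x$ agree on $hW$, contrary to Lemma \ref{graph}(3). This proves the claim.

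It remains to verify the hypothesis of Lemma \ref{graph}(4) at a non-free point $p\in X$. By strong irreducibility there is $\bar p\in X$ that agrees with $p$ outside $F$ and differs from it at $g$. By Lemma \ref{nonfree}, $\bar p$ is free. We show that $q_e=\phi(\bar p)_e$ whenever $(p,q)\in\Gamma$.

Since $X_z$ is dense in $X'$ and $\phi$ is continuous, there are $x_i\in X_z$ with $(x_i,\phi(x_i))\to(p,q)$. Let $\bar x_i$ agree with $\bar p$ on $F$ and with $x_i$ elsewhere. Let $E$ be a window for $X$. For large $i$, the point $\bar x_i$ agrees with $\bar p$ on every translate of $E$ that meets $F$, and it agrees with $x_i$ on all other translates. Hence $\bar x_i\in X_z$. Since $\bar x_i\to\bar p$ and $\phi$ is continuous at $\bar p$, the claim gives
\[
q_e=\lim_i\phi(x_i)_e=\lim_i\phi(\bar x_i)_e=\phi(\bar p)_e.\qedhere
\]
\end{proof}

The next corollary contains Theorem \ref{summary}(1).

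\begin{corollary}\label{conjugacy}
Let $G$ be as in Theorem \ref{main-SI}, and let $X,Y$ be strongly irreducible SFTs over $G$ with more than one point. Then every conjugacy $X'\to Y'$ extends uniquely to a conjugacy $X\to Y$. In particular, restriction is an isomorphism from the automorphism group of $X$ onto that of $X'$.
\end{corollary}

\begin{proof}
The conjugacy and its inverse are proper, so both extend. The extensions are unique and mutually inverse because $X'$ and $Y'$ are dense.
\end{proof}

\begin{example}\label{hochman}
Let $X=\{0,1\}^{\Z^d}$, and let $Y$ consist of the points of $\{0,1,2\}^{\Z^d}$ in which sites adjacent in the first coordinate direction carry different symbols. Both are strongly irreducible SFTs of entropy $\log2$, and only $X$ has a fixed point. Hence $X'$ and $Y'$ are not conjugate.
\end{example}

\begin{remark}\label{other-removal}
One may prefer to remove fewer points, for example only those with finite orbit. Let $X'\subseteq X_1\subseteq X$ and $Y'\subseteq Y_1\subseteq Y$ be invariant sets. A conjugacy $X_1\to Y_1$ preserves stabilizers, so it restricts to a conjugacy $X'\to Y'$. In the setting of Corollary \ref{conjugacy} or Theorem \ref{summary}(2), this restriction extends to a conjugacy $X\to Y$. By density, the extension agrees with the given map on $X_1$.
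\end{remark}

\section{Block gluing SFTs in dimension two}\label{sec:BG}

The proof of Theorem \ref{main-SI} makes a point free by changing finitely many symbols. Block gluing provides no such changes. It does allow us to replace half-planes, but the seam of a replacement may depend on distant parts of the point. We control the seams by a cut-and-paste counting argument, of the kind used to show that subshifts are not sofic \cite{KM}.

\begin{theorem}\label{main-BG}
Let $X$ be a block gluing $\Z^2$-SFT with more than one point, and let $Y$ be any $\Z^2$-subshift. Then $X'$ is dense in $X$, and a code $\phi:X'\to Y'$ extends to a code $X\to Y$ if and only if it is proper.
\end{theorem}

We first set up notation and prove a lemma. Write $n=(n_1,n_2)$ and $(\sigma^nx)_m=x_{m+n}$. Let $c$ be a gap for $X$, and let $z$ and $Z$ be as in Lemma \ref{free-point}.

A \emph{quadrant} is a product of two half-lines of $\Z$. Any $x\in X$ that agrees with a point of $Z$ on a quadrant is free. Indeed, translating deeper and deeper into the quadrant produces a limit point in $Z$ that has every period of $x$. Let $K$ be the set of points of $X$ that agree with some point of $Z$ on some quadrant with corner in $[-c,c]^2$. Then $K$ is a compact subset of $X'$.

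We say that $x\in X$ is \emph{walled below} if, for some integers $M$ and $L$, it agrees with $z$ on
\[
\{n_1<-M-c\}\ \cup\ \{n_1\ge-M,\ n_2<-L\}.
\]
Such a point is free, and
\begin{equation}\label{wall}
\sigma^nx\in K\qquad\text{whenever }n_1<-M-c\text{ or }n_2<-L.
\end{equation}
Points that are \emph{walled above} are defined in the same way, with $n_2>L$ in place of $n_2<-L$. Each of the two classes is dense in $X$: given a point, first glue in $z$ on a distant lower (or upper) half-plane, and then on a distant left half-plane. In particular, $X'$ is dense.

Now let $\phi:X'\to Y'$ be a proper code and let $\Gamma$ be the closure of its graph. We use the two lexicographic orders given by
\[
N_\pm=\{\pm n_2<0\}\cup\{n_2=0,\ n_1<0\}.
\]
Fix $T$ so large that $[0,T]^2$ is a window for $X$, and $[-T,T]^2$ contains the set $U$ of Lemma \ref{graph}(2) for $K$ and the sets $W$ of Lemma \ref{graph}(3) for both orders.

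\begin{lemma}\label{halfplane}
Let $x\in X$ and $(\bar x,\bar y)\in\Gamma$. Suppose that $x$ is walled below and agrees with $\bar x$ on $\{n_2\le T\}$, or that $x$ is walled above and agrees with $\bar x$ on $\{n_2\ge-T\}$. Then $\bar y_0=\phi(x)_0$.
\end{lemma}

\begin{proof}
By symmetry we treat the first case. Let
\[
D=\{n:n_2\le0,\ \bar y_n\ne\phi(x)_n\}.
\]
If $n_2\le0$, then $x$ and $\bar x$ agree on $n+[-T,T]^2$. So \eqref{wall} and Lemma \ref{graph}(2) give
\[
D\subseteq\{n_1\ge-M-c,\ n_2\ge-L\}.
\]
If $D$ were nonempty, it would have a lowest row and a leftmost site $n$ in that row. For the order given by $N_+$, this $n$ would be the least site of $\Z^2$ at which $\bar y$ and $\phi(x)$ differ. Since $x$ and $\bar x$ agree on $n+[-T,T]^2$, this contradicts Lemma \ref{graph}(3). So $D$ is empty.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main-BG}}]
Density was shown above, and necessity is proved as in Theorem \ref{main-SI}. For sufficiency we verify the hypothesis of Lemma \ref{graph}(4). Suppose to the contrary that $(p,q),(p,\bar q)\in\Gamma$, and that $a=q_0$ and $b=\bar q_0$ are different.

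\medskip
\noindent\emph{Step 1: realizing $a$ and $b$ by half-plane replacements.} We claim that for every $k\ge T$ there is $u^k\in X'$ with
\[
u^k=p\text{ on }\{n_2\le k\},\qquad u^k=z\text{ on }\{n_2>k+c\},\qquad\phi(u^k)_0=a.
\]
By density and continuity, there are points $x_i\to p$ that are walled below and satisfy $\phi(x_i)_0=a$. By block gluing, let $\bar x_i\in X$ agree with $x_i$ on $\{n_2\le k\}$ and with $z$ on $\{n_2>k+c\}$. Then $\bar x_i$ is free, and $\phi(\bar x_i)_0=a$ by Lemma \ref{halfplane}. Let $u^k$ be a limit point of the $\bar x_i$. It agrees with $z$ on a half-plane, so it is free, and the claim follows by continuity.

Symmetrically, for every $l\ge T$ there is $v^l\in X'$ with
\[
v^l=p\text{ on }\{n_2\ge-l\},\qquad v^l=z\text{ on }\{n_2<-l-c\},\qquad\phi(v^l)_0=b.
\]

\medskip
\noindent\emph{Step 2: two different iterated limits.} Let $B=\{|n_2|\le T\}$. If $x,\bar x\in X$ agree on $B$, let $[x,\bar x]$ be the configuration that agrees with $x$ on $\{n_2\ge-T\}$ and with $\bar x$ on $\{n_2\le T\}$. It belongs to $X$ by the choice of $T$.

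Put $w^{k,l}=[u^k,v^l]$, which is free. We have $w^{k,l}\to u^k$ as $l\to\infty$, and $w^{k,l}\to v^l$ as $k\to\infty$. Let $A$ be the alphabet of $X$, and let $r=|A|^{c(2T+1)}+1$. Choosing $k_1,l_1,k_2,l_2,\dots,k_r,l_r$ in this order, each large enough, we obtain
\begin{equation}\label{order}
\phi(w^{k_i,l_i})_0=a\quad\text{for all }i,\qquad
\phi(w^{k_j,l_i})_0=b\quad\text{for all }i<j.
\end{equation}
By continuity at these finitely many points, there is $M$ such that, for all $i\le j$ and all $x\in X'$,
\begin{equation}\label{stable}
x=w^{k_j,l_i}\text{ on }\{n_1\ge-M\}\quad\Longrightarrow\quad\phi(x)_0=\phi(w^{k_j,l_i})_0.
\end{equation}

\medskip
\noindent\emph{Step 3: counting seams.} By block gluing, let $x^i\in X$ agree with $w^{k_i,l_i}$ on $\{n_1\ge-M\}$ and with $z$ on $\{n_1<-M-c\}$. Then $x^i$ is walled below, and $\phi(x^i)_0=a$ by \eqref{order} and \eqref{stable}.

On $B$, every $x^i$ agrees with $p$ where $n_1\ge-M$ and with $z$ where $n_1<-M-c$. Only $c(2T+1)$ sites of $B$ remain, so there are $i<j$ such that $x^i$ and $x^j$ agree on $B$. Let $x=[x^j,x^i]$. This point is free and agrees with $w^{k_j,l_i}$ on $\{n_1\ge-M\}$, so $\phi(x)_0=b$ by \eqref{order} and \eqref{stable}. It also agrees with $x^i$ on $\{n_2\le T\}$, so $\phi(x)_0=a$ by Lemma \ref{halfplane}. This is a contradiction.
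\end{proof}

Theorem \ref{summary}(2) follows from Theorem \ref{main-BG} by the proof of Corollary \ref{conjugacy}.

\section{The role of the hypotheses in Theorems \ref{main-SI} and \ref{main-BG}}\label{sec:sharp}

We first prove Theorem \ref{summary}(3). A surjective code that is one-to-one outside a finite set induces a conjugacy of free parts. In dimension one this gives examples with a sofic image that is not an SFT, as observed in \cite[Section 5]{Sa}, where the observation is attributed to Boyle. We show that for $d\ge2$ the image can be an SFT.

Let $d\ge2$, and identify $\Z^d$ with $\mathbb L=\{u\in\Z^{d+1}:u_0+\dots+u_d=0\}$. Let $\mathbf e_0,\dots,\mathbf e_d$ be the standard basis of $\Z^{d+1}$. Two points of $\mathbb L$ are \emph{neighbors} if they differ by $\mathbf e_i-\mathbf e_j$ for some $i\ne j$. Connectedness will refer to this relation.

For $a\in(\Z\cup\{-\infty\})^{d+1}$ with $\sum a_i\le0$, we call
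\[
\Delta(a)=\{u\in\mathbb L:u_i\ge a_i\text{ for all }i\}
\]
a \emph{simplex}. Its \emph{faces} are the sets $\{u\in\Delta(a):u_j=a_j\}$ with $a_j$ finite. A \emph{cell} is a simplex with $\sum a_i=-1$, that is, a set $\{a+\mathbf e_0,\dots,a+\mathbf e_d\}$. Two distinct points are neighbors exactly when they lie in a common cell. A set $C\subseteq\mathbb L$ is \emph{filled} if it contains every cell that has at least two points in $C$. The \emph{boundary} of $C$ consists of the points of $C$ that have a neighbor outside $C$.

For $d=2$, filled sets are the closed sets of the triangle filling process of Salo and Schabanel \cite{SS}. We prove what we need in all dimensions.

\begin{lemma}\label{simplices}
Every simplex is filled, and every connected component of a filled set is a simplex. The boundary of a simplex other than $\mathbb L$ is nonempty and connected.
\end{lemma}

\begin{proof}
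If $b+\mathbf e_i\ge a$ and $b+\mathbf e_j\ge a$ coordinatewise, with $i\ne j$, then $b\ge a$. So simplices are filled.

Each face is connected. Indeed, if $u\ne v$ lie in the $j$-th face, then there are $k,l\ne j$ with $u_k<v_k$ and $u_l>v_l$. The point $u+\mathbf e_k-\mathbf e_l$ lies in the face and is closer to $v$ in the $\ell^1$-norm. Any two faces meet: given a point of $\Delta(a)$, lower its $j$-th and $k$-th coordinates to $a_j$ and $a_k$, and compensate by raising a third coordinate. This is where we use $d\geq 2$. The boundary of $\Delta(a)$ is the union of its faces, so the last assertion follows.

Now let $C$ be a component of a filled set. Then $C$ is filled. Suppose that a finite simplex $\Delta(a)$ lies in $C$, and that $u\in C\setminus\Delta(a)$ has a neighbor in $\Delta(a)$. For some $j$, the point $u$ belongs to $Q=\Delta(a-\mathbf e_j)\setminus\Delta(a)$, which is the $j$-th face of $\Delta(a-\mathbf e_j)$. Let $v$ and $v+\mathbf e_k-\mathbf e_l$ be neighbors in $Q$, with $v\in C$. The cell $\Delta(v-\mathbf e_l)$ contains both of them, and also the point $v-\mathbf e_l+\mathbf e_j$ of $\Delta(a)$. So this cell lies in $C$. Since $Q$ is connected, we conclude that $\Delta(a-\mathbf e_j)\subseteq C$.

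Enumerate $C$ so that each point after the first has an earlier neighbor. Starting from a one-point simplex, the preceding paragraph exhibits $C$ as a union of finite simplices $\Delta(a^{(n)})$ with $a^{(n)}$ coordinatewise nonincreasing. Hence $C=\Delta(\lim a^{(n)})$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{summary}(3)}]
The \emph{support} of a configuration is the set of sites whose symbol is not $0$. Let $Y\subseteq\{0,1,2\}^{\mathbb L}$ be the SFT defined by the following rule: if a cell has at least two nonzero symbols, then all its symbols are equal. Thus $y\in Y$ if and only if the support of $y$ is filled and $y$ is constant on each component of the support.

Let $X\subseteq\{0,1,2,*\}^{\mathbb L}$ be the SFT defined by the following rules:
\begin{enumerate}
\item the support is filled;
\item a site carries $*$ if and only if it and all its neighbors lie in the support;
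\item the symbols $1$ and $2$ do not occur at neighboring sites.
\end{enumerate}
Let $\pi:Y\to X$ be the sliding block code that writes $*$ at each site of the support that is not on its boundary, and leaves all other symbols unchanged.

Suppose that the support of $x\in X$ is not all of $\mathbb L$. By Lemma \ref{simplices}, each component of the support has a nonempty connected boundary. By rules (2) and (3), this boundary carries only the symbol $1$ or only the symbol $2$. Hence $x$ has exactly one preimage under $\pi$. The only other point of $X$ is $*^{\mathbb L}$, whose preimages are $1^{\mathbb L}$ and $2^{\mathbb L}$.

It follows that $\pi^{-1}(X')=Y'$ and that $\pi$ maps $Y'$ bijectively onto $X'$. Since $\pi$ is a closed map and $Y'$ is a full preimage, this bijection is a conjugacy. However, $Y$ has three fixed points, while $X$ has only $0^{\mathbb L}$ and $*^{\mathbb L}$. So $X$ and $Y$ are not conjugate.

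Finally we check mixing. Every finite set lies in a finite simplex $\Delta$. Since $\Delta$ is filled, replacing a point of $Y$ by $0$ outside $\Delta$ gives a point of $Y$. So points of finite support are dense in $Y$. Two such points can be superposed whenever no cell meets both supports. Hence $Y$ is topologically mixing, and so is its factor $X$.
\end{proof}

We turn to the hypothesis on the group. Lemma \ref{nonfree} fails for groups with torsion and for free groups, and the extension theorem fails with it. As in the one-dimensional examples of \cite[Section 5]{Sa}, we change symbols according to the position of a distant marker.

\begin{theorem}\label{exotic}
Let $G$ be a countably infinite group that has a nontrivial finite subgroup or a free subgroup of rank two, and let $|A|\ge3$. Then there are uncountably many conjugacies $(A^G)'\to(A^G)'$ that have no continuous extension to $A^G$.
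\end{theorem}

\begin{proof}
Assume that $\{0,1,2\}\subseteq A$. There are non-free points $p,\bar p\in\{0,1\}^G$ that differ exactly on a finite nonempty set $F$. If $H$ is a nontrivial finite subgroup, take $p=0^G$ and let $\bar p$ be the indicator function of $H$. If $a,b$ freely generate a subgroup, let $p$ be the indicator function of the set of reduced words in $a,b$ that end in $b^{\pm1}$, and obtain $\bar p$ by changing the symbol at $e$ to $1$. Then $a$ fixes $p$ and $b$ fixes $\bar p$.

Fix finite sets $F\subseteq B_1\subseteq B_2\subseteq\cdots$ with union $G$. Choose $t_n\in G\setminus B_n$ successively so that
\begin{equation}\label{markers}
t_nt_m^{-1}F\cap B_n=\emptyset\qquad\text{for all }m\ne n.
\end{equation}
This is possible because each step excludes only finitely many elements. Let $I$ be an infinite set of positive integers that omits infinitely many positive integers.

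Call a pair $(g,n)$ a \emph{flag} of $x\in A^G$ if $x_{gt_n}=2$ and $x$ has no symbol $2$ on $gB_n$. The flag is \emph{isolated} if $hF\cap gB_n=\emptyset$ for every other flag $(h,m)$ of $x$. It is \emph{active} if it is isolated, $n\in I$, and $g^{-1}x$ agrees on $B_n$ with $p$ or with $\bar p$. Define $\tau(x)$ by exchanging the patterns $p|_F$ and $\bar p|_F$ on $gF$, for every active flag $(g,n)$.

These exchanges take place on disjoint sets. They do not affect the occurrences of $2$, so $x$ and $\tau(x)$ have the same flags and the same isolated flags. For an isolated flag $(g,n)$, no exchange due to another flag affects $gB_n$. So $x$ and $\tau(x)$ also have the same active flags. Thus $\tau$ is an equivariant involution of $A^G$, and in particular it preserves $(A^G)'$.

For a fixed pair $(g,n)$, being an active flag depends on only finitely many coordinates. Indeed, if $(g,n)$ is a flag, then any flag $(h,m)$ that violates its isolation has $h\in gB_nF^{-1}$ and $gt_n\notin hB_m$. Only finitely many pairs $(h,m)$ satisfy both conditions.

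Now let $x$ be free. The symbol $\tau(x)_e$ can be affected only by flags $(g,n)$ with $g\in F^{-1}$. For these finitely many $g$, the point $g^{-1}x$ is neither $p$ nor $\bar p$, so it differs from both on some fixed $B_{n_0}$. Throughout a neighborhood of $x$, no such flag with $n\ge n_0$ is active. So the symbol of the image at $e$ is constant near $x$. By equivariance, $\tau$ is continuous on $(A^G)'$, and hence restricts to a conjugacy of $(A^G)'$ with itself.

Finally, let $x^n$ be obtained from $p$ by writing $2$ at $t_n$. It contains exactly one symbol $2$, so it is free, and $x^n\to p$. Its flags are the pairs $(t_nt_m^{-1},m)$. By \eqref{markers}, the flag $(e,n)$ is isolated. Hence $\tau(x^n)|_F=\bar p|_F$ if $n\in I$, and $\tau(x^n)|_F=p|_F$ otherwise. The sequence $\tau(x^n)$ therefore does not converge, so there is no continuous extension at $p$. The same formula shows that different sets $I$ give different conjugacies.
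\end{proof}

\begin{corollary}\label{linear}
Let $G$ be an infinite subgroup of $\mathrm{GL}_n(\Z)$, and let $|A|\ge3$. Then every automorphism of $(A^G)'$ extends to an automorphism of $A^G$ if and only if $G$ is torsion-free and virtually polycyclic.
\end{corollary}

\begin{proof}
Sufficiency is Corollary \ref{conjugacy}. Conversely, if every automorphism extends, then by Theorem \ref{exotic} the group $G$ is torsion-free and has no free subgroup of rank two. By the Tits alternative \cite{T}, a linear group in characteristic zero with no such subgroup is virtually solvable. By a theorem of Mal'cev \cite[Chapter 2]{Se}, solvable subgroups of $\mathrm{GL}_n(\Z)$ are polycyclic.
\end{proof}

\end{document}
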